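\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem*{theorem*}{Theorem}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem*{claim}{Claim}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\Gm}{\mathbb{G}_{\mr{m}}}
\newcommand{\Gml}{\mathbb{G}_{\mr{m,log}}}
\newcommand{\fsS}{(\mr{fs}/S)}
\newcommand{\Set}{S_{\mr{\acute{e}t}}}
\newcommand{\Skfl}{S_{\mr{kfl}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
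\newcommand{\Def}{\mr{Def}}
\newcommand{\gp}{\mr{gp}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pdiv}[2]{(\text{$p$-div}/#1)^{\mr{log}}_{\mr{#2}}}
\newcommand{\fin}[2]{(\mr{fin}/#1)_{\mr{#2}}}

\title[The Serre-Tate theorem for log abelian varieties]{The Serre-Tate theorem for log abelian varieties with arbitrary degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first show that log $p$-divisible groups over an fs log scheme on which $p$ is locally nilpotent are formally log smooth, with no representability or noetherian assumption. From this we derive the Serre-Tate theorem for all log abelian varieties, and all weak log abelian varieties, which removes the hypothesis of constant degeneration from a theorem of W\"urthen and Zhao. We then find the exact range of the theorem: it holds after every base change of a nilpotent thickening if and only if the thickening is strict and its ideal is locally killed by a power of $p$. Finally we prove a Grothendieck-Messing theorem, and deduce that deformations of weak log abelian varieties are unobstructed when $p$ is nilpotent.
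\end{abstract}

\maketitle

\section*{Introduction}
The log abelian varieties of Kajiwara, Kato and Nakayama \cite{k-k-n2} are degenerations of abelian varieties which keep a group structure, and their $p$-power torsion is a log $p$-divisible group in the sense of Kato \cite{kat4}. It is natural to ask whether this log $p$-divisible group governs the deformations, as it does for abelian schemes by the theorem of Serre and Tate. W\"urthen and Zhao \cite[Thm. 4.14]{w-z1} proved that it does for log abelian varieties \emph{with constant degeneration} over a locally noetherian base on which $p$ is locally nilpotent. These are the log abelian varieties which come from log 1-motives. Their toric rank is locally constant, so the hypothesis excludes every family in which an abelian variety actually degenerates, such as the universal family over a toroidal compactification. In this paper we answer the question in general. We also allow weak log abelian varieties \cite[1.6]{k-k-n4}, whose fibers need not be polarizable.

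Call a strict closed immersion of fs log schemes a \emph{$p$-thickening} if its ideal is, locally, nilpotent and killed by a power of $p$. When $p$ is locally nilpotent, every strict nilpotent thickening is a $p$-thickening. Our first result concerns the category $\pdiv{S}{f}$ of log $p$-divisible groups whose finite levels are only required to be finite flat group schemes locally for the Kummer flat topology.

\begin{theorem*}(See Theorem \ref{thm-smooth})
Let $S$ be an fs log scheme and $H\in\pdiv{S}{f}$. For every $p$-thickening $T_0\to T$ over $S$, the sections of $H$ over $T_0$ lift \'etale locally to $T$. In particular $H$ is formally log smooth if $p$ is locally nilpotent on $S$.
\end{theorem*}

This was shown in \cite[Thm. 2.16]{w-z1} for $S$ locally noetherian, $p$ locally nilpotent, and $H$ in the subcategory $\pdiv{S}{d}$, in which the finite levels and their duals are representable. That proof uses Kato's classification over henselian local rings. Ours uses the vanishing of the cohomology of diagonalizable groups. It occupies the second section, after a first section of preliminaries.

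The third section contains the main result.

\begin{theorem*}(See Theorems \ref{thm-ST} and \ref{thm-converse})
Let $S_0\to S$ be a $p$-thickening of fs log schemes. Then $A\mapsto(A\times_SS_0,A[p^\infty],\mr{id})$ is an equivalence from the category of log abelian varieties over $S$ to the category of triples $(A_0,H,\varepsilon)$, where $A_0$ is a log abelian variety over $S_0$, $H\in\pdiv{S}{f}$, and $\varepsilon:H\times_SS_0\xrightarrow{\cong}A_0[p^\infty]$. The same holds for weak log abelian varieties.

Conversely, a nilpotent closed immersion of fs log schemes for which this conclusion holds after every base change is a $p$-thickening.
\end{theorem*}

The proof in \cite{w-z1} is modelled on Drinfeld's \cite[\S 1]{katz1}: one chooses some lifting of $A_0$ and divides it by a finite subgroup. Quotients of general log abelian varieties by finite subgroups have recently been constructed in \cite[Thm. 2.1]{k-k-n8}. The initial lifting, however, is taken in \cite{w-z1} from the moduli theory of polarized objects \cite{k-k-n7}, and we have no polarization. We keep Drinfeld's device of lifting a section and multiplying it by a power of $p$, but we use it to write down the required lifting directly, as a quotient of the sheaf $T\mapsto A_0(T\times_SS_0)$. The work then lies in proving that this sheaf is a log abelian variety, and above all that its semi-abelian part is representable. Without log structures, Serre-Tate theorems are known for 1-motives over Artin local rings \cite{b-m1} and for semi-abelian schemes of constant toric rank \cite[Thm. 2.4.2]{c-s1}. For abelian schemes, the idea of putting the hypothesis on the ideal instead of the base appears in \cite[\S 7]{lur1}.

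Since the existence of liftings is not an input of the proof, it can be obtained as a consequence. We do this in the last section.

\begin{theorem*}(See Theorem \ref{thm-GM} and Corollary \ref{cor-lift})
Let $S$ be an fs log scheme on which $p$ is locally nilpotent, $S_0\to S$ a strict nilpotent thickening, and $A_0$ a weak log abelian variety over $S_0$.
\begin{enumerate}[(1)]
\item If the ideal of $S_0$ is endowed with locally nilpotent divided powers, then liftings of $A_0$ to $S$ are equivalent to liftings of the Hodge filtration in a vector bundle $\mathbb D(A_0[p^\infty])_S$ on $S$.
\item If $S$ is affine, then $A_0$ lifts to $S$.
\end{enumerate}
The same statements hold for objects of $\pdiv{S_0}{d}$.
\end{theorem*}

Log Dieudonn\'e theory has been developed in various settings in \cite{kat4}, \cite[\S 1.3]{mad1} and \cite{ino2}, and over a noetherian henselian local base Kato's classification (see \cite[\S 2]{w-z1}) reduces the deformation theory of $\pdiv{S}{d}$ to the classical one. Over a general base there is a difficulty: Kummer covers need not be flat, so divided powers need not extend to them. We get around it by working on a universal deformation.

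\section{Log $p$-divisible groups and weak log abelian varieties}

\subsection{Thickenings and Kummer covers}
We fix a prime $p$. Log structures are taken on the \'etale site, fiber products are taken among fs log schemes, and no noetherian assumption is made. We write $\Mb_S=M_S/\mc O_S^\times$. The category $\fsS$ of fs log schemes over $S$, with the strict \'etale or the Kummer log flat topology, is denoted by $\Set$ or $\Skfl$. A scheme over the underlying scheme of $S$ receives the induced log structure unless we say otherwise, and objects obtained in this way are called \textbf{classical}. Representable functors, $\mc O$, and $\Gml:T\mapsto\Gamma(T,M_T^\gp)$ are sheaves on $\Skfl$, and multiplication by $n\geq1$ on $\Gml$ is an epimorphism there with kernel $\mu_n$, see \cite[\S 3, Prop. 4.2]{kat2}.

\begin{defn}
A \textbf{thickening} is a closed immersion $i:S_0\to S$ of fs log schemes, not necessarily strict, whose ideal $I$ is nilpotent locally on $S$. It is a \textbf{$p$-thickening} if it is strict and $I$ is killed by a power of $p$ locally on $S$.
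\end{defn}

Given a thickening, we put $T_0=T\times_SS_0$ for $T\in\fsS$, and we denote by $F_0$ the restriction to $(\mr{fs}/S_0)$ of an abelian sheaf $F$ on $\fsS$. The direct image is given by $(i_*F_0)(T)=F_0(T_0)$. We write
\[r_F:F\to i_*F_0,\qquad F_I:=\ker(r_F)\]
for the reduction map and its kernel. Recall that for a commutative group scheme $F$ over a ring $R$, with conormal module $\omega_F$ along the unit section, and a square-zero ideal $J$ of an $R$-algebra $B$, one has
\begin{equation}\label{eq-kernel}
\ker\big(F(B)\to F(B/J)\big)=\Hom_R(\omega_F,J),
\end{equation}
functorially in the pair $(B,J)$.

\begin{defn}
An fs log scheme $T$ is \textbf{small} if it is affine and has a chart $P\to M_T$ with $P$ fs and $P^\gp$ torsion-free.
\end{defn}

Every fs log scheme has an \'etale cover by small ones. Let $T=\Spec R$ be small and choose such a chart. For $m\geq1$ put
\[R^{(m)}=R\otimes_{\Z[P]}\Z[\tfrac1mP],\qquad \Lambda_m=\tfrac1mP^\gp/P^\gp,\qquad\Gamma_m=\Spec\Z[\Lambda_m],\]
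and let $T^{(m)}$ be $\Spec R^{(m)}$ with the chart $\frac1mP$. Then $T^{(m)}\to T$ is a Kummer flat cover, and $T^{(m)}\times_TT^{(m)}=\Gamma_m\times T^{(m)}$. Any Kummer flat cover of $T$, pulled back to $T^{(m)}$ for sufficiently divisible $m$, is refined by a strict fppf cover, see \cite[Prop. 2.5, Prop. 2.7]{kat2} and \cite[\S 2]{ino1}. In the limit we get a ring $R^{(\infty)}$ graded by $\Lambda=\varinjlim\Lambda_m$, that is, with an action of $\Gamma=\Spec\Z[\Lambda]$. Its part of degree zero is $R$, because $P$ is saturated. The groups $\Gamma_m$ and $\Gamma$ are diagonalizable, so their Hochschild cohomology with values in any comodule vanishes in positive degrees \cite[Exp. I, 5.3.3]{sga3}.

\subsection{Log $p$-divisible groups}
\begin{defn}
An abelian sheaf $F$ on $\Skfl$ belongs to $\fin{S}{f}$ if it is a classical finite locally free group scheme over some Kummer flat cover of $S$. It belongs to $\fin{S}{d}$ if moreover $F$ and its Cartier dual $F^*$ are represented by finite Kummer log flat log schemes of finite presentation over $S$.

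For $\star\in\{\mr f,\mr d\}$, the category $\pdiv{S}{\star}$ consists of the abelian sheaves $H$ on $\Skfl$ such that $H=\varinjlim_nH[p^n]$, multiplication by $p$ on $H$ is an epimorphism, and every $H[p^n]$ lies in $\fin{S}{\star}$. The Cartier dual of $H$ is denoted by $H^*$.
\end{defn}

The next proposition collects \cite[Prop. 2.3, 2.7, 2.16]{kat4} and \cite[Thm. 6.2]{kat2}. For bases which are not noetherian see \cite[\S 2.2, \S 2.3]{ino1} and \cite[1.4]{k-k-n8}.

\begin{prop}[Kato]\label{prop-Kato}
Let $S$ be an fs log scheme.
\begin{enumerate}[(1)]
\item The category $\fin{S}{d}$ is closed under extensions.
\item An object of $\fin{S}{f}$ lies in $\fin{S}{d}$ if its fiber at each $s\in S$ lies in $\fin{s}{d}$.
\item Over a point $s$ of characteristic $p$, the connected part of a $p$-power torsion object of $\fin{s}{d}$ is classical.
\item A locally free $\mc O$-module of finite rank on $\Skfl$ is classical if its fiber at each point of $S$ is classical.
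\end{enumerate}
\end{prop}

By (2), if $S_0\to S$ is a strict thickening and $H\in\pdiv{S}{f}$ has $H_0\in\pdiv{S_0}{d}$, then $H\in\pdiv{S}{d}$.

\begin{lem}\label{lem-equivariant}
Let $T=\Spec R$ be small. There is an equivalence $H\mapsto\tilde H$ from $\pdiv{T}{f}$ to the category of $\Gamma$-equivariant $p$-divisible groups over $R^{(\infty)}$. It commutes with base change to $R$-algebras, and $\tilde H(R^{(\infty)})=\varinjlim_mH(T^{(m)})$.
\end{lem}
\begin{proof}
By fppf descent, each object of $\fin{T}{f}$ is classical over some $T^{(m)}$. By descent of sheaves along $T^{(m)}\to T$, the objects which are classical over $T^{(m)}$ are the same as $\Gamma_m$-equivariant finite locally free commutative group schemes over $R^{(m)}$. These are data of finite presentation, so in the limit $\fin{T}{f}$ is identified with the category of $\Gamma$-equivariant finite locally free commutative group schemes over $R^{(\infty)}$. The fppf quotient of one such group scheme by another also represents the Kummer flat quotient. Hence short exact sequences correspond to each other, and the lemma follows by applying this to the system $(H[p^n])_n$.
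\end{proof}

\subsection{Weak log abelian varieties}
In this subsection quotients are formed on $\Set$. Let $X$ and $Y$ be finitely generated free abelian groups and $\langle-,-\rangle:X\times Y\to\Gml/\Gm$ a pairing over $S$. We write its values additively, and order $\Mb^\gp$ by $\Mb$. Let $\mc Q\subset\mc Hom(X,\Gml/\Gm)$ be the subsheaf of those $\varphi$ such that, at each geometric point and for each $x\in X$, there are $y,y'\in Y$ with $\langle x,y\rangle\leq\varphi(x)\leq\langle x,y'\rangle$. Let $\Yb$ be the image of $Y$ in $\mc Q$.

\begin{defn}[{\cite[Def. 4.1]{k-k-n2}, \cite[1.6]{k-k-n4}}]\label{defn-lav}
An abelian sheaf $A$ on $\Set$ is a \textbf{log abelian variety} (resp. a \textbf{weak log abelian variety}) if the following hold.
\begin{enumerate}[({A}1)]
\item Each geometric fiber of $A$ is the sheaf $G_{\log}^{(Y)}/Y$ attached to a polarizable (resp. an admissible and nondegenerate) log 1-motive $[Y\to G_{\log}]$.
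\item \'Etale locally on $S$ there are a semi-abelian scheme $G$, an admissible pairing $X\times Y\to\Gml/\Gm$, and an exact sequence
\[0\to G\to A\to\mc Q/\Yb\to0.\]
\item For $U\in\fsS$ and $a\in A(U)$, the subfunctor of $U$ on which $a$ vanishes is represented by an fs log scheme finite over $U$.
\end{enumerate}
We denote the resulting categories by $\mr{LAV}_S\subset\mr{wLAV}_S$.
\end{defn}

Admissibility \cite[7.1]{k-k-n2} is a nondegeneracy condition on the pairings $X\times Y\to\Mb^\gp_{S,\bar s}$. We need only this part of it: if $\lambda:\Mb_{S,\bar s}\to\N$ is a homomorphism vanishing only at $0$, and $\lambda\langle X,y\rangle=0$, then $\langle X,y\rangle_{\bar s}=0$. Let $u\in U$ lie over $s$. The sharp fs monoid $\Mb_{U,\bar u}$ has a homomorphism to $\N$ vanishing only at $0$, and so does its composite with $\Mb_{S,\bar s}\to\Mb_{U,\bar u}$ vanish only at $0$. Therefore
\begin{equation}\label{eq-adm}
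\langle X,y\rangle=0\text{ in }\Mb^\gp_{U,\bar u}\quad\Longrightarrow\quad\langle X,y\rangle=0\text{ in }\Mb^\gp_{S,\bar s}.
\end{equation}

\begin{thm}\label{thm-torsion}
A weak log abelian variety $A$ over $S$ is a sheaf on $\Skfl$. For $n\geq1$, multiplication by $n$ on $A$ is an epimorphism on $\Skfl$, and $A[n]\in\fin{S}{d}$. In particular $A[p^\infty]\in\pdiv{S}{d}$.
\end{thm}

The sheaf property is \cite[Thm. 1.1]{zha4}, extended to all bases in \cite[Prop. 1.1]{k-k-n8}. For the rest see \cite[18.1, 18.6]{k-k-n4}, \cite[4.5]{kat4} and \cite[Prop. 1.5]{k-k-n8}.

The restriction of $\mc Q/\Yb$ to the small \'etale site of $T$ depends only on $\Mb_T$ and the pairing. A strict thickening $i:S_0\to S$ changes neither the small \'etale site nor $\Mb$. So admissible pairings over $S$ and over $S_0$ are the same thing, and
\begin{equation}\label{eq-discrete}
\mc Q/\Yb\xrightarrow{\cong}i_*(\mc Q/\Yb)_0.
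\end{equation}

\begin{lem}\label{lem-AI}
Let $i:S_0\to S$ be a strict thickening and $A\in\mr{wLAV}_S$. Then $r_A$ is an epimorphism on $\Set$, and $A_I=G_I$ for $G$ as in (A2). If $I^2=0$ and $NI=0$ for an integer $N$, then $N$ kills $A_I$.
\end{lem}
\begin{proof}
The functor $i_*$ is exact for the \'etale topology, and $r_G$ is an epimorphism because $G$ is smooth. The first assertion follows from (\ref{eq-discrete}) and the snake lemma, and the second from (\ref{eq-kernel}).
\end{proof}

\section{Formal log smoothness of log $p$-divisible groups}

Messing proved that a $p$-divisible group over a ring in which $p$ is nilpotent is formally smooth \cite[Chap. II, 3.3.13]{mes1}. We begin with a slight extension.

\begin{lem}\label{lem-Messing}
Let $H$ be a $p$-divisible group over a ring $B$, and let $J\subset B$ be an ideal with $J^2=0$ and $NJ=0$, where $N$ is a power of $p$. Then $H(B)\to H(B/J)$ is surjective.
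\end{lem}
\begin{proof}
A point of $H(B/J)$ is a $B$-algebra map $C\to B/J$, where $\Spec C=H[p^n]$ for some $n$. Put $E=C\times_{B/J}B$. As $C$ is flat over $B$, the sequence $0\to J\to E\to C\to0$ stays exact modulo $N$. Thus $E/NE\to C/NC$ has kernel $J$, and $E=C\times_{C/NC}E/NE$. By Messing's theorem the tautological point of $H(C/NC)$ lifts to $H(E/NE)$. This lifting and the tautological point of $H(C)$ both lie in the affine scheme $H[p^k]$ for some $k$, so they glue to a point of $H(E)$. Its image in $H(B)$ lifts the given point.
\end{proof}

\begin{prop}\label{prop-vanishing}
Let $i:S_0\to S$ be a strict thickening with $I^2=0$ and $NI=0$, where $N$ is a power of $p$. Let $H\in\pdiv{S}{f}$, and let $T\in\fsS$ be small. Then:
\begin{enumerate}[(1)]
\item $N$ kills $H_I$;
\item $H^1_{\mr{kfl}}(T,H_I)=0$;
\item $H(T)\to H(T_0)$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
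(1) Kummer flat locally, a section of $H_I$ is a section of some $H[p^n]$ over an affine log scheme on which $H[p^n]$ is classical. It is killed by $N$ in view of (\ref{eq-kernel}).

(2) Write $T=\Spec R$ and let $\mc P$ be an $H_I$-torsor over $T$. Choose $m$ such that $H[N]$ is classical over $T^{(m)}$, with conormal module $\omega$, and such that $\mc P$ has a section over a strict fppf cover of $T^{(m)}$. For affine $U$ over $T^{(m)}$, part (1) and (\ref{eq-kernel}) give $H_I(U)=\Hom_{R^{(m)}}(\omega,I\mc O(U))$. The resulting $\mc O(U)$-module structure depends only on the group scheme $H[N]_U$, so pullback along any $T$-morphism between two such $U$ is semilinear. Put $M=H_I(T^{(m)})$. Since $\omega$ is finitely presented,
\[H_I(U)=M\otimes_{R^{(m)}}\mc O(U)\quad\text{for $U$ affine, strict and flat over $T^{(m)}$}.\]
By faithfully flat descent, $\mc P$ therefore has a section over $T^{(m)}$. So it is given by a \v Cech cocycle for the cover $T^{(m)}\to T$. The terms of the \v Cech complex are
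\[H_I(\Gamma_m^k\times T^{(m)})=\Z[\Lambda_m]^{\otimes k}\otimes_\Z M.\]
By semilinearity, pullback along the action map makes $M$ a $\Z[\Lambda_m]$-comodule, and the \v Cech complex is its Hochschild complex. This is exact in positive degrees, so $\mc P$ is trivial.

(3) Let $x\in H(T_0)$. By Lemma \ref{lem-Messing}, its image in $\tilde H(R^{(\infty)}/IR^{(\infty)})$ lifts to $\tilde H(R^{(\infty)})$. By Lemma \ref{lem-equivariant}, applied to $T$ and to $T_0$, the section $x$ then lifts over some $T^{(m)}$. Hence the sheaf of liftings of $x$ is an $H_I$-torsor over $T$, and it has a section by (2).
\end{proof}

\begin{thm}\label{thm-smooth}
Let $S$ be an fs log scheme and $H\in\pdiv{S}{f}$. Let $T_0\to T$ be a $p$-thickening in $\fsS$. If $T$ is small, then $H(T)\to H(T_0)$ is surjective. For any $T$, the sections of $H$ over $T_0$ lift \'etale locally to $T$.
\end{thm}
\begin{proof}
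For small $T$, filter the ideal by its powers and apply Proposition \ref{prop-vanishing} (3) to each step. A general $T$ has an \'etale cover by small log schemes.
\end{proof}

\section{The Serre-Tate theorem for weak log abelian varieties}

In the first two subsections, $i:S_0\to S$ is a strict thickening with $I^2=0$ and $NI=0$, where $N$ is a power of $p$. Sheaves are taken on $\Skfl$, except for $\mc Q/\Yb$.

\subsection{Drinfeld's homomorphism}
The following is the construction of \cite[Lem. 1.1.3]{katz1}, phrased as a map of sheaves.

\begin{lem}\label{lem-nu}
Let $F$ be an object of $\pdiv{S}{f}$ or of $\mr{wLAV}_S$.
\begin{enumerate}[(1)]
\item There is a unique homomorphism $\nu_F:i_*F_0\to F$ with $\nu_Fr_F=N$. It is an epimorphism, it is functorial in $F$, and $r_F\nu_F=N$.
\item If $A\in\mr{wLAV}_S$ and $H=A[p^\infty]$, then $\ker(\nu_A)=\ker(\nu_H)$ inside $i_*A_0$.
\end{enumerate}
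\end{lem}
\begin{proof}
By Proposition \ref{prop-vanishing} and Lemma \ref{lem-AI}, $r_F$ is an epimorphism whose kernel is killed by $N$. Multiplication by $N$ on $F$ is an epimorphism. This gives (1). As $r_A\nu_A=N$, the kernel of $\nu_A$ is killed by $N$. So it is contained in $i_*H_0$, on which $\nu_A$ restricts to $\nu_H$.
\end{proof}

\begin{lem}\label{lem-divisible}
For $A_0\in\mr{wLAV}_{S_0}$, multiplication by $N$ on $i_*A_0$ is an epimorphism.
\end{lem}
\begin{proof}
Let $T\in\fsS$ be small and $a\in A_0(T_0)$. By Theorem \ref{thm-torsion}, the fiber of $N$ over $a$ is an $A_0[N]$-torsor over $T_0$. Over $T_0^{(m)}$, for sufficiently divisible $m$, the group $A_0[N]$ is classical and the torsor is trivialized by a strict fppf cover. The torsor is then represented by a classical finite locally free cover $Z_0\to T_0^{(m)}$. This cover is syntomic, since finite locally free group schemes are. By \cite[Tag 00T0]{stacks-project}, $Z_0$ is covered by open subschemes which lift to syntomic $T^{(m)}$-schemes. These form a Kummer flat cover of $T$, over which $a$ is divisible by $N$ in $i_*A_0$.
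\end{proof}

\subsection{The lifting attached to a log $p$-divisible group}\label{subsec-lifting}
Let $A_0\in\mr{wLAV}_{S_0}$ and $H\in\pdiv{S}{f}$, and fix an identification $H_0=A_0[p^\infty]$. Then $i_*H_0$ is the $p$-power torsion subsheaf of $i_*A_0$. In view of Lemma \ref{lem-nu} (2), we define
\[A:=i_*A_0/\ker(\nu_H).\]
The isomorphism $i_*H_0/\ker(\nu_H)\cong H$ given by $\nu_H$ makes $H$ a subsheaf of $A$. Since $N$ kills $\ker(\nu_H)$, multiplication by $N$ on $i_*A_0$ induces a homomorphism $\rho:A\to i_*A_0$. Its restriction to $H$ is $r_H$, because $r_H\nu_H=N$. All of this commutes with base change in $S$.

\begin{prop}\label{prop-sheaf}
We have $A[p^\infty]=H$, and the sequence
\[0\to H_I\to A\xrightarrow{\rho}i_*A_0\to0\]
is exact. The map $\rho$ identifies the restriction of $A$ to $(\mr{fs}/S_0)$ with $A_0$, and then $\rho=r_A$. For small $T$ the map $A(T)\to A_0(T_0)$ is surjective.
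\end{prop}
\begin{proof}
A section $x$ of $i_*A_0$ is $p$-power torsion as soon as $Nx$ is. Hence $\rho^{-1}(i_*H_0)=H$, which gives both $A[p^\infty]=H$ and $\ker(\rho)=H_I$. By Lemma \ref{lem-divisible}, $\rho$ is an epimorphism. The sheaf $H_I$ vanishes on $(\mr{fs}/S_0)$, so $\rho$ is an isomorphism there, and $\rho=r_A$ follows from the naturality of $\rho$ for $T_0\to T$. The last assertion follows from Proposition \ref{prop-vanishing} (2).
\end{proof}

\begin{prop}\label{prop-A2}
The sheaf $A$ satisfies (A2).
\end{prop}
\begin{proof}
We may assume that $S=\Spec R$ is small and that $A_0$ sits in a sequence as in (A2), with semi-abelian part $G_0$. The pairing extends uniquely to an admissible pairing over $S$. Put $G=\rho^{-1}(i_*G_0)$. By the last assertion of Proposition \ref{prop-sheaf}, $\rho$ is an epimorphism already on $\Set$. Together with (\ref{eq-discrete}), this gives an exact sequence
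\[0\to G\to A\to\mc Q/\Yb\to0\]
on $\Set$. It remains to show that $G$ is a semi-abelian scheme.

The scheme $G_0$ is covered by affine open subschemes $V_0$ which lift to smooth affine $S$-schemes $V=\Spec B$, see \cite[18.1.1]{egaIV-4}. The subsheaves $G_V=\rho^{-1}(i_*V_0)$ are open subfunctors of $G$, and they cover $G$. As $V$ is small, the inclusion $V_0\to G_0\subset A_0$ lifts to a section $s\in A(V)$ by Proposition \ref{prop-sheaf}. This is a morphism $s:V\to G_V$ over $i_*V_0$.

\begin{claim}
The morphism $s$ is an isomorphism.
\end{claim}

Both sides are Kummer flat sheaves. So we may replace $S$ by some $S^{(m)}$ and assume that $F:=H[N^2]$ is classical. Let $T\in\fsS$ be affine. Since $V(T)\to V_0(T_0)$ is surjective, it is enough to show that $s$ is bijective on the fiber through any given $v\in V(T)$. Let $M=I\mc O(T)$, regarded as a $B$-module through $v$. It is killed by $I$ and by $N$. The fiber through $v$ consists of the points $v+\partial$ with $\partial\in\mr{Der}_R(B,M)$, and the fiber through $s(v)$ is $s(v)+H_I(T)$. We must therefore prove that
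\[\sigma:\mr{Der}_R(B,M)\to H_I(T),\qquad\partial\mapsto s(v+\partial)-s(v)\]
is bijective.

Let $W=\Spec(B\oplus M)$ be the trivial square-zero thickening of $V$. Note that $W_0=\Spec(B/IB\oplus M)$. Let $w_\partial:W\to V$ be given by $b\mapsto(b,\partial b)$, write $w$ for the map attached to $\partial=0$, and put
\[\sigma'(\partial)=s(w_\partial)-s(w)\in\ker\big(G(W)\to G(V)\big).\]
The image of $\sigma'(\partial)$ under $\rho$ lies in $\ker(G_0(W_0)\to G_0(V_0))$, which is killed by $N$ by (\ref{eq-kernel}). As $\ker(\rho)$ is also killed by $N$, we get $\sigma'(\partial)\in F(W)$. Consider the morphism $T\to W$ given by $(b,x)\mapsto v(b)+x$, and the inclusion $W_0\to W$. They induce maps
\begin{align*}
\alpha&:\ker\big(F(W)\to F(V)\big)\to\ker\big(F(T)\to F(T_0)\big)=H_I(T),\\
\beta&:\ker\big(F(W)\to F(V)\big)\to\ker\big(F(W_0)\to F(V_0)\big).
\end{align*}
By (\ref{eq-kernel}) all three kernels are $\Hom_R(\omega_F,M)$, and $\alpha$ and $\beta$ become the identity. We have $\sigma=\alpha\sigma'$. On the other hand, Lemma \ref{lem-AI} for the thickening $V_0\to W_0$ shows that the target of $\beta$ is $\ker(G_0(W_0)\to G_0(V_0))$. The element $\beta\sigma'(\partial)$ is the difference in $G_0(W_0)$ of the reductions of $w_\partial$ and $w$. Since $V_0$ is open in $G_0$, the reductions of the $w_\partial$ run exactly once through the points of $G_0(W_0)$ which extend the inclusion of $V_0$. Thus $\beta\sigma'$ is bijective. Hence so are $\sigma'$ and $\sigma$, and the claim is proved.

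By the claim, $G$ is represented by a classical smooth group scheme over $S$. Its reduction is $G_0$. It is therefore separated and quasi-compact over $S$ with semi-abelian fibers, that is, it is a semi-abelian scheme.
\end{proof}

\begin{prop}\label{prop-A3}
The sheaf $A$ satisfies (A3).
\end{prop}
\begin{proof}
Let $a\in A(U)$, and let $Z\subset U$ be the subfunctor on which $a$ vanishes. Finite morphisms and fs log structures satisfy \'etale descent, so we may work \'etale locally on $U$. Thus we assume that the sequence of Proposition \ref{prop-A2} exists, that $U$ has an fs chart $P$, that the pairing lifts to $X\times Y\to P^\gp$, and that the image of $a$ in $\mc Q/\Yb$ comes from a homomorphism $\varphi:X\to P^\gp$.

We first show that the subfunctor $U^\flat=a^{-1}(G)$ of $U$ is representable. For $y\in Y$, let $P_y$ be the saturation of the submonoid of $P^\gp$ generated by $P$ and the group $\{\varphi(x)-\langle x,y\rangle\mid x\in X\}$. Then
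\[U_y=U\times_{\Spec\Z[P]}\Spec\Z[P_y]\]
represents the subfunctor of $U$ on which $\varphi=\langle-,y\rangle$ in $\mc Q$. It is contained in $U^\flat$.

Let $U'\to U^\flat$ be a morphism from an fs log scheme, and let $O_y\subset U'$ be the open set where $\varphi$ and $\langle-,y\rangle$ have the same stalk in $\Hom(X,\Mb^\gp_{U'})$. The $O_y$ cover $U'$, by the definition of $U^\flat$. We assert that $U'\times_UU_y=O_y$. Clearly $O_y$ maps to $U_y$. Conversely let $U''\to U'$ map to $U_y$, let $u''\in U''$, and choose $y'$ such that the image $u'$ of $u''$ lies in $O_{y'}$. Then $\langle X,y-y'\rangle$ vanishes at $u''$. By (\ref{eq-adm}) it vanishes at $u'$, so $u'\in O_y$. Hence the $U_y$ are representable open subfunctors covering the sheaf $U^\flat$, and $U^\flat$ is an fs log scheme.

Now $Z$ is the inverse image of the unit section under $a:U^\flat\to G$. So it is a strict closed log subscheme of $U^\flat$. By (A3) for $A_0$, the reduction $Z_0$ is finite over $U_0$. A nilpotent thickening of an affine scheme is affine, and a module which is finitely generated modulo a nilpotent ideal is finitely generated. Therefore $Z$ is finite over $U$.
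\end{proof}

\subsection{Serre-Tate theorem}
For a morphism $S_0\to S$, let $\Def(S,S_0)$ (resp. $\mr{wDef}(S,S_0)$) be the category of triples $(A_0,H,\varepsilon)$, where $A_0$ lies in $\mr{LAV}_{S_0}$ (resp. $\mr{wLAV}_{S_0}$), $H\in\pdiv{S}{f}$, and $\varepsilon:H_0\to A_0[p^\infty]$ is an isomorphism.

\begin{thm}[Serre-Tate]\label{thm-ST}
Let $S_0\to S$ be a $p$-thickening of fs log schemes. Then the functors
\[\mr{wLAV}_S\to\mr{wDef}(S,S_0),\qquad\mr{LAV}_S\to\Def(S,S_0)\]
given by $A\mapsto(A_0,A[p^\infty],\mr{id})$ are equivalences of categories.
\end{thm}
\begin{proof}
The log schemes $S$ and $S_0$ have the same geometric points, so the second statement follows from the first. All categories involved are stacks for the Zariski topology. We may thus assume that $I$ is nilpotent and killed by a power $N$ of $p$. The theorem says that $\mr{wLAV}_S$ is the 2-fiber product of $\mr{wLAV}_{S_0}$ and $\pdiv{S}{f}$ over $\pdiv{S_0}{f}$. This property is stable under composition of thickenings, so we may also assume $I^2=0$.

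Step 1: Full faithfulness. Let $A,A'\in\mr{wLAV}_S$ have log $p$-divisible groups $H,H'$. Let $f_0:A_0\to A'_0$ and $g:H\to H'$ agree on $H_0$. Since $\nu_{H'}\circ i_*g_0=g\circ\nu_H$, the map $i_*f_0$ sends $\ker(\nu_H)$ into $\ker(\nu_{H'})$. By Lemma \ref{lem-nu} there is a unique $f:A\to A'$ with
\[f\circ\nu_A=\nu_{A'}\circ i_*f_0.\]
Restricting this identity to $i_*H_0$ gives $f|_H=g$, because $\nu_H$ is an epimorphism. Over $S_0$ the maps $\nu_A$ and $\nu_{A'}$ are multiplication by $N$, which is an epimorphism, so $f$ reduces to $f_0$. Every lifting of $f_0$ satisfies the displayed identity, whence uniqueness.

Step 2: Essential surjectivity. Given $(A_0,H,\varepsilon)$, let $A$ be the sheaf of Subsection \ref{subsec-lifting}. By Proposition \ref{prop-sheaf} it induces the given triple. In particular it has the same geometric fibers as $A_0$, which gives (A1). Conditions (A2) and (A3) are Propositions \ref{prop-A2} and \ref{prop-A3}.
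\end{proof}

\begin{rmk}
The group $H$ in a triple automatically lies in $\pdiv{S}{d}$, so Theorem \ref{thm-ST} holds equally with that category. A log abelian variety has constant degeneration exactly when the toric rank of its semi-abelian part is locally constant \cite[Thm. 4.6]{k-k-n2}. This can be read off over $S_0$, so Theorem \ref{thm-ST} contains \cite[Thm. 4.14]{w-z1}.
\end{rmk}

\subsection{The converse}
We show that log Tate curves already force both conditions in the definition of a $p$-thickening. We write $\Gml$ additively. If $q\in\Gamma(T,M_T)$ is nowhere a unit, let $A_q$ be the log abelian variety attached to the log 1-motive $[\Z\to\Gml]$, $1\mapsto q$. Its $p$-power torsion is that of $\Gml/\Z q$, see \cite[Lem. 4.3]{w-z1}. We use that log abelian varieties with constant degeneration are equivalent to pointwise polarizable log 1-motives \cite[Thm. 3.4]{k-k-n2}, and that homomorphisms $G_{\log}\to G'_{\log}$ are the same as homomorphisms $G\to G'$ \cite[Prop. 2.5]{k-k-n2}.

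\begin{lem}\label{lem-Tate}
Let $T_0\to T$ be a thickening such that $\mr{LAV}_T\to\Def(T,T_0)$ is an equivalence. Assume that some $q\in\Gamma(T,M_T)$ is nowhere a unit. Put $K=\ker(\Gml(T)\to\Gml(T_0))$. Then
\[\Delta_K:K^{\N}\to K^{\N},\qquad(b_n)_{n\geq0}\mapsto(b_n-pb_{n+1})_{n\geq0}\]
is surjective. If the thickening is strict, then $\Delta_K$ is bijective.
\end{lem}
\begin{proof}
For $u\in K$ and $a\in K^\N$, let $E(u,a)$ be the quotient of $\Gml\oplus\bigoplus_{n\geq0}\Z e_n$ by the relations
\[e_0=q+u,\qquad e_n-pe_{n+1}=a_n\quad(n\geq0).\]
This is an extension of $\Q_p/\Z_p$ by $\Gml$. Its $p$-power torsion $H(u,a)$ is an extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$, and $E(u,a)$ is recovered from it by pushout. We have $H(u,a)\in\pdiv{T}{d}$ by Proposition \ref{prop-Kato} (1). The projection $E(u,0)\to\Gml/\Z(q+u)$ has kernel $\Z[1/p]$, so it is an isomorphism on $p$-power torsion. In particular every $H(u,a)$ is a lifting of $A_{q_0}[p^\infty]$, where $q_0=q|_{T_0}$.

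An isomorphism $H(0,a)\to H(u,0)$ of liftings preserves $\mu_{p^\infty}$ and induces the identity on $\mu_{p^\infty}$ and on $\Q_p/\Z_p$, by the rigidity of \'etale and of multiplicative groups. It is thus the same as an isomorphism of extensions $E(0,a)\to E(u,0)$ of the form $e_n\mapsto e_n+b_n$ with $b_n\in K$. Comparing the relations, we see that such isomorphisms correspond to the $b\in K^\N$ with
\begin{equation}\label{eq-Tate}
\Delta_K(b)=a,\qquad b_0=-u.
\end{equation}

A lifting of $A_{q_0}$ has toric rank one everywhere, hence constant degeneration. Lattices and tori lift uniquely, so its log 1-motive is $[\Z\to\Gml]$, $1\mapsto q+u$, for some $u\in K$. Its log $p$-divisible group is then $H(u,0)$. Essential surjectivity therefore implies that for every $a$ the equations (\ref{eq-Tate}) have a solution $(u,b)$. So $\Delta_K$ is surjective.

Assume that the thickening is strict, so that $K$ consists of units. Let $\Delta_K(b)=0$ and $u=-b_0$. By fullness, the isomorphism $H(0,0)\to H(u,0)$ given by $b$ comes from a homomorphism $A_q\to A_{q+u}$ which lifts the identity. By rigidity, the corresponding map of log 1-motives is the identity on $\Z$ and on $\Gml$. Hence $u=0$, the homomorphism is the identity, and $b=0$.
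\end{proof}

\begin{thm}\label{thm-converse}
Let $i:S_0\to S$ be a thickening of fs log schemes. The functor $\mr{LAV}_T\to\Def(T,T_0)$ is an equivalence for every $T\in\fsS$ if and only if $i$ is a $p$-thickening.
\end{thm}
\begin{proof}
Since $p$-thickenings are stable under base change, one direction is Theorem \ref{thm-ST}. Assume now that all the functors are equivalences.

Suppose that $i$ is not strict. Then for some geometric point $T$ of $S$, with the induced log structure, the surjection $\Mb_T\to\Mb_{T_0}$ is not injective. In particular $M_T$ contains a non-unit, and $K=\ker(\Mb_T^\gp\to\Mb_{T_0}^\gp)\cong\Z^r$ with $r>0$. If $\Delta_K(b)=a$, then $b_0=\sum_np^na_n$ in $\Z_p^r$. As $\Z^r\neq\Z_p^r$, the map $\Delta_K$ is not surjective. This contradicts Lemma \ref{lem-Tate}, so $i$ is strict.

Let $\Spec R$ be an affine open of $S$ and $M=I/I^2$, where now $I\subset R$. For an $R/I^2$-algebra $R'$, let $T$ be $\Spec R'$ with the direct sum of the log structure induced from $S$ and the one attached to $\N\to R'$, $1\mapsto0$. Lemma \ref{lem-Tate} applies, with $K=1+IR'\cong IR'$. Taking $R'=R/I^2$ and $R'=(R/I^2)[z]$, we find that $\Delta_M$ and $\Delta_{M[z]}$ are bijective.

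Suppose that no power of $p$ kills $M$. Choose $a_n\in M$ with $p^na_n\neq0$, and $b\in M[z]^\N$ with $\Delta_{M[z]}(b)=(a_nz^n)_n$. By the injectivity of $\Delta_M$, the coefficient of $z^k$ in $b$ is the sequence $(p^ka_k,\dots,pa_k,a_k,0,0,\dots)$. So the polynomial $b_0$ has infinitely many non-zero coefficients, which is absurd. Hence $p^cI\subset I^2$ for some $c$, and $p^{cj}I\subset I^{j+1}=0$ for large $j$.
\end{proof}

\section{The Grothendieck-Messing theorem}
In this section $p$ is locally nilpotent on all log schemes. A \textbf{PD thickening} is a strict closed immersion whose ideal $J$ is endowed with divided powers such that, locally, the divided power $J^{[k]}$ vanishes for some $k$. A square-zero ideal with the trivial divided powers is an example.

\subsection{Liftings of log $p$-divisible groups}
We recall the classical theory. Let $H$ be a $p$-divisible group over a ring $B$ with $p^cB=0$, and let $D(H)$ be the Lie algebra of its universal vector extension. There is an exact sequence of finite projective $B$-modules
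\begin{equation}\label{eq-Hodge}
0\to\omega_{H^*}\to D(H)\to\Lie(H)\to0,
\end{equation}
and $\omega_{H^*}$ is called the Hodge filtration \cite[Chap. IV, \S 1]{mes1}. Let $J\subset B$ be a nilpotent ideal, and denote reduction modulo $J$ by an index $0$.
\begin{enumerate}[(C1)]
\item Every $p$-divisible group over $B/J$ lifts to $B$ \cite[Thm. 4.4]{ill1}.
\item Suppose that $J$ has nilpotent divided powers. For $H,H'$ over $B$, every $f:H_0\to H'_0$ induces a map $\theta(f):D(H)\to D(H')$. It is additive, compatible with composition and with PD base change, and equal to $D(g)$ if $f$ lifts to $g$. The map $(H',f)\mapsto\theta(f)^{-1}(\omega_{H'^*})$ is a bijection from the isomorphism classes of liftings $(H',f:H_0\cong H'_0)$ of $H_0$ to the direct summands of $D(H)$ lifting $\omega_{H_0^*}$ \cite[Chap. IV, \S 2, and Chap. V, Thm. 1.6]{mes1}.
\end{enumerate}
Put $\ft(H)=\Hom(\omega_{H^*},\Lie(H))$. For $J^2=0$, the trivial divided powers and (C2) make the set of liftings of $H_0$ a torsor under $\ft(H_0)\otimes J$, functorially in $(B,J)$.

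The universal vector extension is the pushout of $0\to H[p^c]\to H\to H\to0$ along the canonical map $H[p^c]\to\omega_{H^*}$. So (\ref{eq-Hodge}) is constructed from $H[p^{2c}]$ alone, compatibly with base change. For $H\in\pdiv{S}{d}$ we can therefore carry out the construction Kummer flat locally, and we get an exact sequence (\ref{eq-Hodge}) of locally free $\mc O$-modules on $\Skfl$. The outer terms are classical by Proposition \ref{prop-Kato} (3) and (4). Over a small $\Spec R$, being classical means that the associated graded $R^{(\infty)}$-module has a basis of degree zero, locally on $\Spec R$. This property passes to extensions, so $D(H)$ is classical too. Thus (\ref{eq-Hodge}) is a sequence of vector bundles on $S$. Over a small base it is the part of degree zero of the sequence for $\tilde H$.

Reduction along a strict thickening is faithful on $\pdiv{S}{d}$. Indeed, for $I^2=0$ we have $\Hom(H,H'_I)=0$, because $H$ is $p$-divisible and $H'_I$ is killed by a power of $p$. In particular liftings have no non-trivial automorphisms.

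We now fix a small log scheme and a chart. In the next two lemmas, rings are algebras over its coordinate ring, with the induced log structure and chart. We write $\Def(H_0,C)$ for the set of isomorphism classes of liftings of $H_0$ to $C$.

\begin{lem}\label{lem-torsor}
Let $J\subset C$ be a square-zero ideal and $H_0\in\pdiv{\Spec(C/J)}{d}$. Then $\Def(H_0,C)$ is a non-empty torsor under $\ft(H_0)\otimes J$, functorially in $(C,J)$.
\end{lem}
\begin{proof}
By (C1) and (C2), the liftings of $\tilde H_0$ to $C^{(\infty)}$ form a non-empty torsor under the $\Gamma$-module $M=\ft(H_0)\otimes JC^{(\infty)}$. Choose a lifting. Its pullbacks to $\Gamma\times\Spec C^{(\infty)}$ along the action and along the projection lift the same group, through the equivariant structure of $\tilde H_0$. Their difference is a Hochschild 1-cocycle in $\Z[\Lambda]\otimes M$. Changing the lifting by $x\in M$ changes this cocycle by the coboundary of $x$. Since $H^1(\Gamma,M)=0$, the liftings with zero cocycle form a non-empty torsor under $M^\Gamma=\ft(H_0)\otimes J$. For these, and only for these, the isomorphism giving the equivariant structure lifts. It then lifts uniquely and satisfies the cocycle condition, since reduction is faithful. We conclude by Lemma \ref{lem-equivariant}.
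\end{proof}

\begin{lem}\label{lem-universal}
Let $H\in\pdiv{\Spec C}{d}$, and assume that $\ft(H)$ has a basis $e_1,\dots,e_h$. There are compatible liftings $H^{\mr u}$ of $H$ to the rings $C[t_1,\dots,t_h]/(t)^k$, $k\geq2$, with the following properties.
\begin{enumerate}[(1)]
\item Over $C[t]/(t)^2$, the lifting $H^{\mr u}$ differs from the constant one by $\sum_je_j\otimes t_j$.
\item For a nilpotent ideal $J$ of a $C$-algebra $B$, the map
\[J^{\oplus h}\to\Def(H_{B/J},B),\qquad x\mapsto H^{\mr u}(x),\]
given by pullback along $t\mapsto x$, is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{lem-torsor} provides $H^{\mr u}$ satisfying (1). Over the ring $C[t,t']/((t)^k+(t)(t')+(t')^2)$, the difference $H^{\mr u}(t+t')-H^{\mr u}(t)$ is an element of $\ft(H)\otimes(t')$. It can be computed after setting $t=0$, so it equals $\sum_je_j\otimes t'_j$. Let $J'$ be the last non-zero power of $J$, so that $JJ'=0$. By specialization,
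\[H^{\mr u}(x+x')-H^{\mr u}(x)=\sum_je_j\otimes x'_j\qquad(x\in J^{\oplus h},\ x'\in J'^{\oplus h}).\]
By Lemma \ref{lem-torsor}, the map in (2) is thus bijective on the fibers of reduction modulo $J'$. Now (2) follows by induction on the order of nilpotence of $J$.
\end{proof}

\subsection{The Dieudonn\'e crystal}
\begin{prop}\label{prop-crystal}
For every PD thickening $T_0\to T$, objects $H,H'\in\pdiv{T}{d}$, and $f:H_0\to H'_0$, there is a canonical map $\theta(f):D(H)\to D(H')$. It is additive, compatible with composition and with strict PD base change, and equal to $D(g)$ if $f$ lifts to $g$.
\end{prop}
\begin{proof}
We construct $\theta$ \'etale locally. So we work with algebras over a fixed small log scheme with a chart, and assume that the modules $\ft(-)$ which occur are free.

Step 1: Split algebras. Call a PD algebra \emph{split} if it has the form $C'=B\langle z\rangle/(z)^{[k]}$, where $B\langle z\rangle$ is a divided power polynomial algebra in finitely many variables and the PD ideal is the augmentation ideal. Then $C'^{(\infty)}=B^{(\infty)}\langle z\rangle/(z)^{[k]}$ is again a PD algebra, and $\Gamma$ respects its divided powers. The map $\theta(\tilde f)$ of (C2) is therefore defined and $\Gamma$-equivariant. Let $\theta^{\mr{sp}}(f)$ be its part of degree zero. A PD homomorphism of split algebras remains one after applying $(-)^{(\infty)}$, since this can be tested on generators of the ideal. Hence $\theta^{\mr{sp}}$ has all the required properties within the class of split algebras.

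It does not depend on the chart. Indeed, given two charts on $\Spec B$, let $B''$ be the colimit over $m$ of the coordinate rings of the fiber products of the two Kummer covers of level $m$. The two candidates for $\theta^{\mr{sp}}(f)$ both pull back to the map of (C2) over $B''\langle z\rangle/(z)^{[k]}$. And $B\to B''$ is injective, since $\mc O$ is a Kummer flat sheaf.

Step 2: Isomorphisms. Let $(C,J)$ be any algebra with nilpotent divided powers, and let $f$ be an isomorphism. A \emph{model} of $f$ consists of a split algebra $C'=C\langle z\rangle/(z)^{[k]}$, a lifting $\mc H$ of $H$ along the augmentation $C'\to C$, and a PD homomorphism of $C$-algebras $\xi:C'\to(C,J)$, such that $\xi^*\mc H$ is isomorphic to $(H',f)$ as a lifting of $H_0$. Given a model, we have $\theta^{\mr{sp}}(\mr{id}):D(H)\otimes_CC'\to D(\mc H)$, and we put
\[\theta(f)=\xi^*\theta^{\mr{sp}}(\mr{id}):D(H)\to D(\xi^*\mc H)=D(H').\]
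By Lemma \ref{lem-universal}, $(H',f)\cong H^{\mr u}(x)$ for a unique $x\in J^{\oplus h}$. So for all large $k$ we have a model given by $C\langle t\rangle/(t)^{[k]}$, $H^{\mr u}$ and $t\mapsto x$. For any other model, the same lemma shows that $\mc H$ is the pullback of $H^{\mr u}$ along a PD homomorphism $C\langle t\rangle/(t)^{[k]}\to C'$ with $k$ large. Its composite with $\xi$ sends $t$ to $x$, by the uniqueness of $x$. By Step 1, all models thus give the same $\theta(f)$.

Models are stable under PD base change, so $\theta$ commutes with it. If $(C,J)$ is itself split, then $\xi$ is a map of split algebras, so $\theta=\theta^{\mr{sp}}$. If $f$ lifts to an isomorphism $g$, a model without variables gives $\theta(f)=D(g)$. Given isomorphisms $f:H_0\to H'_0$ and $f':H'_0\to H''_0$, we can realize models of $f$ and of $f'f$ over a single split algebra, by using two disjoint sets of variables. Then the whole diagram is pulled back from that algebra, and so $\theta(f'f)=\theta(f')\theta(f)$. The same argument shows that $\theta$ commutes with direct sums.

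Step 3: Homomorphisms. If $f$ maps the $k$-th summand of a direct sum to the $j$-th, with $j\neq k$, let $e_{jk}(f)=1+f$ be the corresponding elementary automorphism. Let $f:H_0\to H'_0$. On $H_0\oplus H'_0\oplus H'_0$ the automorphism $e_{21}(f)$ commutes with $e_{23}(1)$, and on $H_0\oplus H'_0\oplus H_0$ it commutes with $e_{31}(1)$. The automorphisms $e_{23}(1)$ and $e_{31}(1)$ lift. Applying $\theta$ to the first relation, we see that the automorphism $\theta(e_{21}(f))$ of $D(H)\oplus D(H')$ is the identity on $D(H')$. By the second, it induces the identity on the quotient $D(H)$. So we can define $\theta(f)$ by
\[\theta(e_{21}(f))=e_{21}(\theta(f)).\]
The relations $e_{21}(f)e_{21}(f')=e_{21}(f+f')$ and $[e_{32}(f'),e_{21}(f)]=e_{31}(f'f)$ give additivity and compatibility with composition. If $f$ is an isomorphism, then $e_{21}(f)$ is the conjugate of $e_{21}(1)$ by $1\oplus f$, so the definition agrees with that of Step 2. The remaining properties are inherited from Step 2. Being independent of the chart and compatible with localization, the maps $\theta(f)$ glue.
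\end{proof}

Let $S_0\to S$ be a PD thickening and $H_0\in\pdiv{S_0}{d}$. By Lemma \ref{lem-torsor}, $H_0$ has liftings $H$ \'etale locally on $S$. The bundles $D(H)$ glue along the maps $\theta(\mr{id})$ to a vector bundle $\mathbb D(H_0)_S$ on $S$. It is functorial in $H_0$ and reduces to $D(H_0)$. A \textbf{lifting of the Hodge filtration} is a local direct summand of $\mathbb D(H_0)_S$ which reduces to $\omega_{H_0^*}$.

\begin{thm}[Grothendieck-Messing]\label{thm-GM}
Let $S_0\to S$ be a PD thickening of fs log schemes on which $p$ is locally nilpotent.
\begin{enumerate}[(1)]
\item The functor $H\mapsto(H_0,\omega_{H^*})$ is an equivalence from $\pdiv{S}{d}$ to the category of pairs consisting of $H_0\in\pdiv{S_0}{d}$ and a lifting of the Hodge filtration in $\mathbb D(H_0)_S$.
\item The category $\mr{wLAV}_S$ is equivalent to the category of pairs consisting of $A_0\in\mr{wLAV}_{S_0}$ and a lifting of the Hodge filtration in $\mathbb D(A_0[p^\infty])_S$. The same holds for log abelian varieties.
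\end{enumerate}
\end{thm}
\begin{proof}
Part (2) follows from (1) and Theorem \ref{thm-ST}. For (1), both sides are \'etale stacks. So let $S=\Spec C$ be small with PD ideal $J$, let $H$ be a lifting of $H_0$, and assume that (\ref{eq-Hodge}) is a split sequence of free modules. Liftings of the Hodge filtration in $D(H)$ are then the graphs of the elements of $\ft(H)\otimes J=J^{\oplus h}$. By Lemma \ref{lem-universal}, the liftings of $H_0$ are the $H^{\mr u}(x)$ with $x\in J^{\oplus h}$.

Choose $k\geq2$ with $J^{[k]}=0$. Over $C\langle t\rangle/(t)^{[k]}$, the Hodge filtration of $H^{\mr u}$ is the graph of an element $\sum_je_j\otimes(t_j+\eta_j(t))$. By Lemma \ref{lem-universal} (1) we have $\eta_j\in(t)^{[2]}$. By base change, the filtration attached to $H^{\mr u}(x)$ has coordinates $x+\eta(x)$. Each $\eta_j$ is a linear combination of divided monomials of degree at least two. Hence $x\equiv x'$ modulo $J^{[n]}$ implies $\eta(x)\equiv\eta(x')$ modulo $J^{[n+1]}$, for $n\geq1$. For every $y\in J^{\oplus h}$, the map $x\mapsto y-\eta(x)$ therefore has exactly one fixed point. So liftings of $H_0$ correspond bijectively to liftings of the Hodge filtration.

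This gives essential surjectivity locally, and we know that the functor is faithful. For fullness, let $f:H_0\to H'_0$ be such that $\theta(f)$ respects the filtrations of $H$ and $H'$. Then $\theta(e_{21}(f))$ preserves the filtration of $H\oplus H'$. Hence the liftings $(H\oplus H',\mr{id})$ and $(H\oplus H',e_{21}(f))$ of $H_0\oplus H'_0$ define the same filtration, and so they are isomorphic. This means that $e_{21}(f)$ lifts, and then so does $f$.
\end{proof}

\begin{cor}\label{cor-lift}
Let $S$ be an affine fs log scheme on which $p$ is nilpotent, and let $S_0\to S$ be a strict thickening with ideal $I$. Then every weak log abelian variety $A_0$ over $S_0$ lifts to $S$, and the lifting is a log abelian variety if $A_0$ is. If $I^2=0$, the isomorphism classes of liftings form a torsor under $\Gamma(S_0,\ft(A_0[p^\infty])\otimes I)$. The corresponding statements hold for objects of $\pdiv{S_0}{d}$.
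\end{cor}
\begin{proof}
By induction we may assume $I^2=0$, and we apply Theorem \ref{thm-GM} with the trivial divided powers. The sheaf of liftings of the Hodge filtration is a torsor under the quasi-coherent module $\ft(A_0[p^\infty])\otimes I$. As $S$ is affine, it has a section. The argument for $\pdiv{S_0}{d}$ is the same.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b-m1}
A. Bertapelle and N. Mazzari, On deformations of 1-motives, \textit{Canad. Math. Bull.}, 62 (2019), no. 1, 11--22.

\bibitem{c-s1}
A. Caraiani and P. Scholze, On the generic part of the cohomology of non-compact unitary Shimura varieties, \textit{Ann. of Math.}, 199 (2024); arXiv:1909.01898.

\bibitem{sga3}
M. Demazure and A. Grothendieck, Sch\'emas en groupes I (SGA 3), \textit{Lecture Notes in Mathematics, Springer}, 151 (1970).

\bibitem{egaIV-4}
J. Dieudonn\'e and A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie, \textit{Inst. Hautes \'Etudes Sci. Publ. Math.}, 32 (1967).

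\bibitem{ill1}
L. Illusie, D\'eformations de groupes de Barsotti-Tate (d'apr\`es A. Grothendieck), \textit{Ast\'erisque}, 127 (1985), 151--198.

\bibitem{ino1}
K. Inoue, Slope filtrations of log $p$-divisible groups, arXiv:2307.04629.

\bibitem{ino2}
K. Inoue, Log prismatic Dieudonn\'e theory and its application to Shimura varieties, arXiv:2503.07379.

\bibitem{k-k-n2}
T. Kajiwara, K. Kato, and C. Nakayama, Logarithmic abelian varieties, \textit{Nagoya Math. J.}, 189 (2008), 63--138.

\bibitem{k-k-n4}
T. Kajiwara, K. Kato, and C. Nakayama, Logarithmic abelian varieties, Part IV: Proper models, \textit{Nagoya Math. J.}, 219 (2015), 9--63.

\bibitem{k-k-n7}
T. Kajiwara, K. Kato, and C. Nakayama, Logarithmic abelian varieties, Part VII: Moduli, \textit{Yokohama Math. J.}, 67 (2021), 9--48.

\bibitem{k-k-n8}
T. Kajiwara, K. Kato, and C. Nakayama, Duals of log abelian varieties, arXiv:2607.10078.

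\bibitem{kat2}
K. Kato, Logarithmic structures of Fontaine-Illusie II---Logarithmic flat topology, \textit{Tokyo J. Math.}, 44 (2021), no. 1, 125--155.

\bibitem{kat4}
K. Kato, Logarithmic Dieudonn\'e theory, arXiv:2306.13943.

\bibitem{katz1}
N. Katz, Serre-Tate local moduli, in Algebraic surfaces (Orsay, 1976--78), \textit{Lecture Notes in Mathematics, Springer}, 868 (1981), 138--202.

\bibitem{lur1}
J. Lurie, Elliptic cohomology I: Spectral abelian varieties, \textit{preprint}.

\bibitem{mad1}
K. Madapusi Pera, Toroidal compactifications of integral models of Shimura varieties of Hodge type, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} (4), 52 (2019), 393--514.

\bibitem{mes1}
W. Messing, The crystals associated to Barsotti-Tate groups: with applications to abelian schemes, \textit{Lecture Notes in Mathematics, Springer}, 264 (1972).

\bibitem{stacks-project}
Stacks Project Authors, Stacks Project, \url{https://stacks.math.columbia.edu}.

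\bibitem{w-z1}
M. W\"urthen and H. Zhao, Log $p$-divisible groups associated with log 1-motives, \textit{Canad. J. Math.}, 76 (2024); arXiv:2003.09907.

\bibitem{zha4}
H. Zhao, Extending finite-subgroup schemes of semistable abelian varieties via log-abelian varieties, \textit{Kyoto J. Math.}, 60 (2020), no. 3, 895--910.

\end{thebibliography}
\end{document}
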